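\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{corollary}[Def]{Corollary}

\newcommand{\Item}[1]{\item[{\rm (#1)}]}
\newcommand{\Reals}{{\mathbb R}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\implc}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\Luk}{\L ukasiewicz}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\suc}{succ}

\begin{document}

\title{Non-axiomatisability of the logic of similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
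\maketitle

\begin{abstract}\parindent0pt\parskip1ex
\noindent In Ruspini's model of approximate reasoning, a set of worlds carries a similarity relation, and ``approximately $\phi$'' is true at a world to the degree to which that world resembles one at which $\phi$ holds. Every continuous t-norm determines in this way a many-valued modal logic. We show that this logic is recursively axiomatisable only if the t-norm is the minimum, in which case a calculus is known.

For the \Luk{} t-norm the logic is $\Pi^0_1$-complete, although degrees of validity can be computed to any precision. For the product t-norm, whose models are essentially the metric spaces, it is $\Pi^1_1$-complete. The lower bounds hold with or without symmetry, for two-valued variables, and over every Euclidean space, including the real line.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A statement that is false may still be close to the truth, and much of practical reasoning depends on how close it is. We compare errors, we add them up, and we argue that the more nearly certain conditions are met, the more nearly a conclusion will hold. This paper asks whether the laws of such reasoning can be captured by a proof calculus.

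The standard semantic framework is due to E.\ Ruspini \cite{Rus}. A set $W$ of worlds is equipped with a similarity relation $s \colon W \times W \to [0,1]$, which is reflexive, symmetric, and transitive with respect to a t-norm $\odot$. The statement ``approximately $\phi$'', written $\Diamond\phi$, has at a world $x$ the truth value
\[ \sup_{y \in W} \; s(x,y) \odot v(\phi,y), \]
where $v(\phi,y)$ is the truth value of $\phi$ at $y$. If $\odot$ is the product and $s = e^{-d}$ for a metric $d$, and if $\phi$ describes a subset of $W$, then $\Diamond\phi$ records the distance from this subset, and $\odot$ adds such distances.

Two kinds of logics have been built on this basis; surveys are \cite{GoRo2,EGRV2}. Those of the first kind compare a distance with a fixed threshold. Their typical statement is the graded implication $\alpha \implc{c} \beta$, which says that every $\alpha$-world has distance at most $c$ from $\beta$ \cite{DPEGG,EGRV}. Vetterlein gave a calculus of six rules for graded implications and showed it to be complete for finite theories, first over quasimetric spaces \cite{Vet1} and later over metric spaces \cite{Vet2}. In \cite{Vet1} he also asked for a logic suited to Euclidean spaces. Even if threshold operators are nested, the logic of all metric spaces remains axiomatisable and decidable, whereas that of the plane is undecidable \cite{WoZa}.

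Logics of the second kind retain the value of $\Diamond\phi$ and combine it with other values by means of the connectives associated with $\odot$. They were proposed by Godo and Rodr\'\i guez \cite{GoRo1} on the basis of \Luk{} logic with truth constants, and they are instances of the many-valued modal logics of \cite{BEGR}. Besides $\Diamond$ there is a necessity operator $\Box$. The two operators are also the upper and lower approximations of fuzzy rough set theory \cite{DuPr,RaKe}. We write $\LS_\odot$ for the set of formulas valid in all similarity spaces based on $\odot$, and we call it the {\it logic of similarity}. Caicedo and Rodr\'\i guez axiomatised $\LS_\odot$ for the minimum t-norm \cite{CaRo}, and they remarked that their method does not seem to extend easily to other algebras of truth values. The minimum, however, corresponds to ultrametrics. For the t-norms that describe ordinary distances, it has to our knowledge not been determined whether a complete finitary calculus exists.

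We settle this question for all continuous t-norms: {\it $\LS_\odot$ is recursively enumerable only if $\odot$ is the minimum}. For the \Luk{} t-norm, $\LS_\odot$ is $\Pi^0_1$-complete. For the product t-norm it is $\Pi^1_1$-complete, and hence not even arithmetical. The obvious restrictions do not help. The lower bounds persist if the variables denote crisp properties, as they do for Ruspini; if symmetry is dropped, as in \cite{Vet1}; and if the only model is $\Reals^n$, for any $n \geq 1$. Recursive enumerability fails already for formulas of modal depth two. We also show that Vetterlein's calculus has no complete effective extension to rules that compare sums of distances. On the positive side, the degree to which a formula is valid in the \Luk{} case can be computed to any prescribed precision.

The closest earlier negative results are due to Vidal. She proved that local consequence in modal \Luk{} and product logic over two-valued transitive accessibility relations is undecidable, and that validity becomes undecidable when the projection $\Delta$ is added \cite{Vid1}. She also proved that the global consequence relations over arbitrary two-valued accessibility relations are not recursively enumerable \cite{Vid2}. There are related results for fuzzy description logics with global axioms \cite{BDP} and for first-order fuzzy logics \cite{Sca,Mon}. These results do not apply to $\LS_\odot$, where there are no premises and no $\Delta$, and where accessibility is reflexive and symmetric. Indeed, \Luk{} validity is decidable if $s$ is a two-valued equivalence relation, and also if $s$ is an arbitrary fuzzy relation \cite{Haj}. The difficulty comes from the triangle inequality.

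Let us describe the idea of the proof. A formula evaluated at $x_0$ can impose a condition on another world $x$ only up to an error proportional to the distance from $x_0$ to $x$. Such errors would ruin any long computation. We therefore let the computation travel along a geodesic and carry a quantity that measures the distance travelled. We add this quantity to the condition imposed, so that it uses up the tolerance. What remains is the deviation from the geodesic, and this deviation grows more slowly than the unit in which the counters of the simulated machine are expressed.

Some ingredients have precedents. The use of an Archimedean property to force termination, and the use of boxes to read the values at a successor world, occur in \cite{Vid1}. Detecting one-sided errors by means of a fixed budget is familiar from lossy counter machines \cite{May}, and correcting distances by a potential is familiar from shortest-path algorithms \cite{Joh}. Values that can be approximated but not compared with a threshold are known from weighted timed games \cite{BJM}.

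Section \ref{sec:LS} defines the logic and translates truth values into distances. Section \ref{sec:machines} shows that counter machines tolerate errors of a certain size. Sections \ref{sec:acceptance} and \ref{sec:recurrence} express acceptance and recurrence of such machines by formulas. Section \ref{sec:main} derives the main results, and Section \ref{sec:conclusion} lists some open questions.

\section{The Logic of Similarity}
\label{sec:LS}

Throughout, $\odot$ is a continuous t-norm, and $p \Rightarrow r = \max \{ z \colon p \odot z \leq r \}$ is its residuum. Powers of truth values and of formulas refer to $\odot$. The minimum of two extended reals is denoted by $\wedge$. We put $r \monus r' = r - r'$ if $r > r'$, and $r \monus r' = 0$ otherwise.

\begin{definition}
A {\it quasisimilarity space} based on $\odot$ is a non-empty set $W$ with a map $s \colon W \times W \to [0,1]$ such that, for all $x, y, z \in W$,
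\[ s(x,x) = 1 \quad\text{and}\quad s(x,y) \odot s(y,z) \leq s(x,z). \]
If $s$ is symmetric, we speak of a {\it similarity space}.
\end{definition}

We regard the t-norm as part of the space. It is often required in addition that $s(x,y) = 1$ only if $x = y$. The countermodels in Sections \ref{sec:acceptance} and \ref{sec:recurrence} have this property, so our lower bounds hold under either convention.

{\it Formulas} are built from countably many variables and $\bot, \top$ by the binary connectives $\land, \lor, \odot, \to$ and the unary connectives $\Diamond, \Box$. The connective $\to$ binds most weakly. An {\it evaluation} assigns to each formula $\phi$ and world $x$ a value $v(\phi,x) \in [0,1]$, such that $\bot, \top, \land, \lor, \odot, \to$ are interpreted at each world by $0, 1, \min, \max, \odot, \Rightarrow$, and
\[ v(\Diamond\phi,x) = \sup_y \, \bigl(s(x,y) \odot v(\phi,y)\bigr), \qquad
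v(\Box\phi,x) = \inf_y \, \bigl(s(x,y) \Rightarrow v(\phi,y)\bigr). \]
The evaluation is {\it crisp} if the variables take only the values $0$ and $1$. It {\it refutes} $\phi$ if $v(\phi,x) < 1$ for some $x$.

For a class $\mathcal K$ of quasisimilarity spaces, $\Log \mathcal K$ is the set of formulas that no evaluation in a member of $\mathcal K$ refutes. If only crisp evaluations are considered, we write $\Log^c \mathcal K$. The logic $\LS_\odot$ is $\Log \mathcal K$ for the class $\mathcal K$ of all similarity spaces based on $\odot$. For the class of all quasisimilarity spaces based on $\odot$, we write $\LS^q_\odot$.

We will calculate with distances rather than truth values. To this end, recall the Mostert--Shields theorem \cite{MoSh}. The non-idempotent elements of $\odot$ form a union of disjoint open intervals, the {\it components}, and $p \odot r = p \wedge r$ unless $p$ and $r$ lie in the same component. For each component $(a,b)$ there are an $L \in \{1,\infty\}$ and a decreasing homeomorphism $\ell \colon [a,b] \to [0,L]$ such that $\ell(p \odot r) = (\ell(p) + \ell(r)) \wedge L$. If $L = \infty$, we speak of a {\it product component}. The minimum is the only continuous t-norm without components.

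We extend $\ell$ to $[0,1]$ by the value $L$ below $a$ and the value $0$ above $b$, and we call the result a {\it scale} of $\odot$. It is continuous and order-reversing. The symbols $a$, $b$, $L$ always refer to the scale in use. The main examples are $\ell(p) = 1-p$ for the \Luk{} t-norm and $\ell(p) = -\ln p$ for the product.

\begin{lemma} \label{lem:scale}
Let $\ell$ be a scale and $p, r \in [0,1]$.
\begin{enumerate}
\Item{i} $\ell(p \odot r) = (\ell(p) + \ell(r)) \wedge L$ and $\ell(r) \leq \ell(p) + \ell(p \Rightarrow r)$.
\Item{ii} If $r \geq a$, then $\ell(p \Rightarrow r) = \ell(r) \monus \ell(p)$. If $r < a$, then $p \Rightarrow r$ is either $1$ or smaller than $a$.
\Item{iii} If $(p \Rightarrow p^2) \geq a$, then $\ell(p \Rightarrow p^2) \leq L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation holds on $[a,b]$. If one argument is below $a$, both sides are $L$. If both are above $b$, both sides are $0$. If $p > b$ and $r \in [a,b]$, then $p \odot r = r$. The inequality follows from $p \odot (p \Rightarrow r) \leq r$.

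(ii) If $r \geq b$, both sides are $0$. If $a \leq r < b$, then $p \odot z \leq r$ is equivalent to $\ell(p \odot z) \geq \ell(r)$, and thus to $\ell(z) \geq \ell(r) \monus \ell(p)$. As $\ell$ is onto $[0,L]$, the equation follows. If $r < a$ and $p > r$, then $p \odot a = p \wedge a > r$, so $(p \Rightarrow r) < a$.

(iii) If $p \geq a$, then $p^2 \geq a$, and by (ii) the value in question is $(2\ell(p) \wedge L) \monus \ell(p) \leq L/2$. If $p < a$, then $(p \Rightarrow p^2) = 1$ by (ii).
\end{proof}

Given a scale $\ell$, each metric space $(W,d)$ gives rise to a similarity space $W_\ell$: we put $s(x,x) = 1$, and for $x \neq y$ we let $s(x,y)$ be the element of $[a,b]$ that $\ell$ maps to $d(x,y) \wedge L$. In the two main examples, $s = 1 \monus d$ and $s = e^{-d}$, respectively.

Conversely, given a quasisimilarity space, a scale of its t-norm, and an evaluation, we put
\[ q(x,y) = \ell(s(x,y)), \qquad \|\phi\|_x = \ell(v(\phi,x)), \]
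and we call $\|\phi\|_x$ the {\it cost} of $\phi$ at $x$. The map $q$ vanishes on the diagonal and satisfies the triangle inequality. On costs, the connectives $\land$, $\lor$, $\odot$ act as maximum, minimum, and addition truncated at $L$.

\begin{lemma} \label{lem:cost}
For all formulas $\phi, \psi$ and worlds $x, y$, the following holds.
\begin{enumerate}
\Item{i} $\|\Diamond\phi\|_x = \inf_z \, (q(x,z) + \|\phi\|_z)$, and hence $\|\Diamond\phi\|_x \leq q(x,y) + \|\Diamond\phi\|_y$.
\Item{ii} $\|\phi\|_y \leq \|\Box(\psi \to \phi)\|_x + q(x,y) + \|\psi\|_y$.
\Item{iii} If $v(\Box(\psi \to \phi),x) \geq a$, then
\[ \|\Box(\psi \to \phi)\|_x \;=\; \sup_z \, \bigl( \|\phi\|_z \monus (q(x,z) + \|\psi\|_z) \bigr), \]
and $v(\phi,z) \geq a$ for each $z$ that contributes a non-zero term.
\end{enumerate}
\end{lemma}

\begin{proof}
The scale exchanges suprema and infima. This gives (i); no truncation is needed, because the term for $z = x$ is at most $L$.

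Put $p_z = s(x,z) \odot v(\psi,z)$. Then $v(\Box(\psi \to \phi),x) = \inf_z (p_z \Rightarrow v(\phi,z))$, and (ii) follows from Lemma \ref{lem:scale}(i). For (iii), we apply Lemma \ref{lem:scale}(ii) to each $z$. If $v(\phi,z) \geq a$, we obtain the indicated term. Otherwise the hypothesis forces $p_z \leq v(\phi,z)$, and then $z$ contributes $0$ to both sides.
\end{proof}

The hypothesis of (iii) is fulfilled if the cost of $\Box(\psi \to \phi)$ at $x$ is less than $L$. It is also fulfilled if $\phi$ has a cost less than $L$ wherever $\psi$ has a non-zero truth value. By (i), if $\pi$ is a variable evaluated crisply in $W_\ell$, then $\|\Diamond\pi\|_x$ is the distance of $x$ from the set of $\pi$-worlds, truncated at $L$.

Consider an inequality $\sum_i m_i \|\phi_i\| \leq \sum_j n_j \|\psi_j\|$ with positive integer coefficients. By its {\it code} we mean the formula $\bigodot_j \psi_j^{n_j} \to \bigodot_i \phi_i^{m_i}$. Lemma \ref{lem:scale} immediately yields the following.

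\begin{lemma} \label{lem:code}
Let $A$ and $A'$ be the values of the left and right side of such an inequality at some world, and let $e$ be the cost of its code there. Then $A \wedge L \leq A' + e$. If $A \leq A'$ and $A < L$, then $e = 0$.
\end{lemma}

If $A \leq A' + e$, we say that the inequality {\it holds up to} $e$. Our last observation will allow a refutation to select a suitable scale.

\begin{lemma} \label{lem:select}
Let $K \geq 1$. Assume that $\beta \odot \gamma^K \to \beta \odot \phi$ has a value less than $1$ at $x$, and that $v(\beta,x) \leq v(\phi,x)$. Then there is a scale such that
\[ 0 < \|\phi\|_x \leq \|\beta\|_x < L \quad\text{and}\quad \|\gamma\|_x \leq \|\phi\|_x / K. \]
\end{lemma}

\begin{proof}
At $x$ we have $v(\beta) \odot v(\phi) < v(\beta) \odot v(\gamma)^K \leq v(\beta) = v(\beta) \wedge v(\phi)$. Hence $v(\beta)$ and $v(\phi)$ lie in a common component, whose scale we choose. Moreover, $v(\gamma)^K > v(\phi)$, so that $K\|\gamma\|_x \wedge L \leq \|\phi\|_x < L$.
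\end{proof}

\section{Approximate runs of counter machines}
\label{sec:machines}

It will be convenient to work with counters that never decrease.

\begin{definition}
A {\it machine} $M$ is a finite set of {\it instructions}, including an initial instruction $I_*$ and an accepting instruction $H$. Each instruction $I$ has increments $\sigma^I_1, \ldots, \sigma^I_4 \in \{0,1\}$, a set $\suc(I)$ of instructions different from $I$, and a set of {\it tests} $(i,c,i')$, where $1 \leq i, i' \leq 4$ and $c \in \{0,1\}$. The instruction $H$ has no tests.

A {\it path} is a finite or infinite sequence $I_0, I_1, \ldots$ such that $I_0 = I_*$ and $I_{n+1} \in \suc(I_n)$. Its {\it counter values} are $m^n_i = \sum_{k<n} \sigma^{I_k}_i$. The path {\it passes the tests} at $n$ if $m^n_i + c \leq m^n_{i'}$ for each test $(i,c,i')$ of $I_n$, and it is a {\it run} if it does so at every $n$. We say that $M$ {\it accepts} if some run contains $H$, and that $M$ is {\it recurrent} if some run contains $H$ infinitely often.
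\end{definition}

\begin{theorem} \label{thm:machines}
The set of accepting machines is $\Sigma^0_1$-hard, and the set of recurrent machines is $\Sigma^1_1$-hard.
\end{theorem}

\begin{proof}
Consider nondeterministic two-counter machines started with empty counters. It is $\Sigma^0_1$-hard to decide whether a given control state can be reached \cite{Min}, and $\Sigma^1_1$-hard to decide whether it can be visited infinitely often \cite{AlHe}. Represent the two counters by $m_1 - m_2$ and $m_3 - m_4$. The first counter is then decreased by increasing $m_2$; it is zero if $m_1 \leq m_2$, and positive if $m_2 + 1 \leq m_1$. The second is treated likewise. Turn each transition into an instruction, and each control state into an instruction without tests whose increments are $0$. The two kinds alternate along a path, so no instruction succeeds itself.
\end{proof}

We will store a counter value $m_i$ as the real number $u_i = m_i u_0$, where the unit $u_0$ is multiplied by $\frac43$ in each step. An instruction $I$ then acts by the linear maps
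\[ F^I_0(u) = \tfrac43 u_0, \qquad F^I_i(u) = \tfrac43 (u_i + \sigma^I_i u_0) \quad (1 \leq i \leq 4). \]
Given an initial unit $\delta > 0$, the error permitted in step $n$ is
\[ \epsilon_n \;=\; \tfrac{\delta}{100} \bigl( \tfrac{10}{9} \bigr)^n. \]

\begin{definition}
An {\it approximate run} is a path $I_0, \ldots, I_n$ together with non-negative reals $u^k_i$, where $k \leq n$ and $0 \leq i \leq 4$, such that:
\begin{itemize}
\Item{A1} $u^0_0 = \delta > 0$, and $u^0_i \leq \epsilon_0$ for $1 \leq i \leq 4$;
\Item{A2} $|u^{k+1}_i - F^{I_k}_i(u^k)| \leq \epsilon_k$ for $k < n$ and $0 \leq i \leq 4$;
\Item{A3} $u^k_i + c u^k_0 \leq u^k_{i'} + \epsilon_k$ for $k < n$ and each test $(i,c,i')$ of $I_k$.
\end{itemize}
\end{definition}

\begin{lemma} \label{lem:robust}
An approximate run passes the tests at every $k < n$. Moreover, $u^k_0 \geq 0.94 \, \delta \, (\frac43)^k \geq \epsilon_k$ for every $k \leq n$.
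\end{lemma}

\begin{proof}
Put $U^k_i = (\frac34)^k u^k_i$, and note that $(\frac34)^k \epsilon_k = \epsilon_0 (\frac56)^k$. By (A2),
\[ |U^{k+1}_0 - U^k_0| \leq \epsilon_0 (\tfrac56)^k, \qquad
|U^{k+1}_i - U^k_i - \sigma^{I_k}_i U^k_0| \leq \epsilon_0 (\tfrac56)^k \quad (1 \leq i \leq 4). \]
Thus $U^k_0 \geq \delta - 6\epsilon_0 = 94 \epsilon_0$, which gives the second assertion.

Let $E^k_i = U^k_i - m^k_i U^k_0$. Then $|E^0_i| \leq \epsilon_0$ and
\[ E^{k+1}_i - E^k_i \;=\; (U^{k+1}_i - U^k_i - \sigma^{I_k}_i U^k_0) - m^{k+1}_i (U^{k+1}_0 - U^k_0). \]
Since $m^{k+1}_i \leq k+1$ and $\sum_{k \geq 0} (k+2)(\frac56)^k = 42$, we have $|E^k_i| \leq 43\epsilon_0$ for all $k \leq n$. If $k < n$ and $(i,c,i')$ is a test of $I_k$, then (A3) yields
\[ (m^k_i + c - m^k_{i'}) \, U^k_0 \;\leq\; 87 \epsilon_0 \;<\; U^k_0. \]
Hence the integer $m^k_i + c - m^k_{i'}$ is at most $0$.
\end{proof}

\section{A formula for acceptance}
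\label{sec:acceptance}

We fix a machine $M$, and from now on we put $K = 5000$. Our aim is a formula of modal depth two that can be refuted exactly if $M$ accepts.

We use variables $\alpha_{I,j}$ and $\pi_{i,j}$, where $I$ is an instruction, $0 \leq i \leq 5$, and the {\it phase} $j$ is an integer modulo $3$. The variable $\alpha_{I,j}$ marks the worlds at which $I$ is executed in phase $j$. Given $I$ and $j$, we consider at any world the quantities
\[ u_i = \|\Diamond\pi_{i,j}\|, \qquad u'_i = \|\Diamond\pi_{i,j+1}\|, \qquad
h = \Bigl\| \Diamond \!\! \bigvee_{J \in \suc(I)} \!\! \alpha_{J,j+1} \Bigr\|, \qquad S = \sum_{i=0}^5 u_i. \]
The sum $S$ will measure the distance travelled. The additional quantity $u_5$ is a reserve that makes $S$ grow by the factor $\frac32$ in each step. Accordingly, we put in this section
\[ F^I_5(u) \;=\; \tfrac32 S - \sum_{i=0}^4 F^I_i(u). \]
For $I \neq H$, let $\chi_{I,j}$ be the conjunction, by means of $\land$, of the codes of the following inequalities:
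\begin{itemize}
\Item{C1} $h \leq 20 S$;
\Item{C2} $6h + 6F^I_i(u) \leq 6u'_i$ for $0 \leq i \leq 4$, and $6h + 9S \leq 6u'_5 + \sum_{i=0}^4 6F^I_i(u)$;
\Item{C3} $u_i + c u_0 \leq u_{i'}$ for each test $(i,c,i')$ of $I$.
\end{itemize}
Terms with coefficient $0$ are omitted. Note that (C2) states $h + F^I_i(u) \leq u'_i$, for $0 \leq i \leq 5$, with positive integer coefficients. We put $\chi_{H,j} = \top$ and $\rho_j = \Diamond\pi_{0,j} \odot \ldots \odot \Diamond\pi_{5,j}$, and we define
\begin{align*}
\gamma \;&=\; \alpha_{I_*,0} \;\land\; \bigwedge_{i=1}^4 \Diamond\pi_{i,0} \;\land\;
 \Bigl( \rho_0^{40} \to \bigwedge_{I,j} \Box\bigl(\alpha_{I,j} \to \rho_j^{40} \odot \chi_{I,j}^K\bigr) \Bigr), \\
\beta \;&=\; \rho_0^{40} \odot \bigwedge_{I,j} \Box\bigl(\alpha_{I,j} \to \rho_j^{80}\bigr), \\
\Phi_M \;&=\; \beta^4 \odot \gamma^K \to \beta^4 \odot \Diamond\pi_{0,0}.
\end{align*}
In $\gamma$, the factor $\rho_j^{40}$ absorbs the tolerance that $\Box$ grants to distant worlds. The formula $\beta$ keeps the computation within a bounded region.

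\begin{proposition} \label{prop:acceptance-1}
If $\Phi_M$ is refuted by any evaluation in any quasisimilarity space, then $M$ accepts.
\end{proposition}

\begin{proof}
Let $v(\Phi_M,x_0) < 1$. Since $\Diamond\pi_{0,0}$ is a factor of $\beta^4$, Lemma \ref{lem:select} provides a scale such that $\delta = \|\Diamond\pi_{0,0}\|_{x_0}$ and $B = \|\beta\|_{x_0}$ satisfy
\[ \delta > 0, \qquad 4B < L, \qquad \|\gamma\|_{x_0} \leq \delta/K. \]
Starting from $x_0$ and $I_0 = I_*$, we will choose worlds $x_n$ and instructions $I_n$. Let $u^n_i$ and $S_n$ be the values of $u_i$ and $S$ at $x_n$ in phase $n$, and put
\[ T_n \;=\; 40 S_0 + \delta/K + q(x_0,x_n) + \|\alpha_{I_n,n}\|_{x_n}. \]
Each of the boxed formulas in $\gamma$ has at $x_0$ a cost of at most $40S_0 + \delta/K$, and each of those in $\beta$ has a cost of at most $B$. Whatever our choices are, Lemma \ref{lem:cost}(ii) therefore gives
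\begin{equation} \label{fml:budget}
\bigl(40 S_n + K \|\chi_{I_n,n}\|_{x_n}\bigr) \wedge L \;\leq\; T_n, \qquad\quad 80 S_n \wedge L \;\leq\; T_n + B.
\end{equation}
We will ensure that $I_0, \ldots, I_n$ and the $u^k_i$, $i \leq 4$, form an approximate run, and that
\begin{equation} \label{fml:invariant}
T_n \leq 40 S_n + \epsilon_n \quad\text{and}\quad T_n \leq 2B.
\end{equation}
For $n = 0$, the bound on the cost of $\gamma$ implies (A1) as well as $T_0 \leq 40 S_0 + 2\delta/K$. As $\delta \leq 40 S_0 \leq B$, we obtain (\ref{fml:invariant}).

Assume that we have reached stage $n$ and that $I_n \neq H$. Put $e = \epsilon_n/K$ and $F = F^{I_n}$. Since $T_n + B < L$, the truncations in (\ref{fml:budget}) can be dropped. Thus $S_n$ is finite and $\|\chi_{I_n,n}\|_{x_n} \leq e$. By Lemma \ref{lem:robust} we have $\epsilon_n \leq S_n$, hence $80 S_n \leq 41 S_n + B$, that is,
\begin{equation} \label{fml:bounded}
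S_n \leq B/39.
\end{equation}
We apply Lemma \ref{lem:code} at $x_n$. As $h \leq L$, (C1) gives $h \leq 20 S_n + e \leq 21 S_n$. The left sides of (C2) and (C3) are consequently at most $135 S_n < 4B < L$. So all these inequalities hold up to $e$. In particular, (A3) holds for $k = n$.

Since $h < L$, Lemma \ref{lem:cost}(i) yields a world $x_{n+1}$ and an $I_{n+1} \in \suc(I_n)$ such that
\[ q(x_n,x_{n+1}) + \|\alpha_{I_{n+1},n+1}\|_{x_{n+1}} \;\leq\; h + e. \]
By the triangle inequality,
\begin{equation} \label{fml:next}
T_{n+1} \;\leq\; T_n + h + e \;\leq\; 60 S_n + \epsilon_n + 2e \;\leq\; 62 S_n \;\leq\; 2B.
\end{equation}
Hence $40 S_{n+1} \leq T_{n+1}$ by (\ref{fml:budget}). Put $z_i = u^{n+1}_i - F_i(u^n)$ for $0 \leq i \leq 5$. By Lemma \ref{lem:cost}(i) and (C2),
\[ u^{n+1}_i \;\geq\; u'_i - q(x_n,x_{n+1}) \;\geq\; \bigl(h + F_i(u^n) - e\bigr) - (h+e), \]
where $u'_i$ is taken at $x_n$. Thus $z_i \geq -2e$. By the definition of $F_5$, we have $40 S_{n+1} = 60 S_n + 40 \sum_i z_i$. Together with (\ref{fml:next}), this gives
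\[ 0 \;\leq\; T_{n+1} - 40 S_{n+1} \;\leq\; \epsilon_n + 2e - 40 \sum_{i=0}^5 z_i \;\leq\; \epsilon_n + 482 e \;\leq\; \epsilon_{n+1}. \]
So (\ref{fml:invariant}) holds for $n+1$. The same chain shows $\sum_i z_i \leq (\epsilon_n + 2e)/40$, whence $z_i \leq (\epsilon_n + 2e)/40 + 10e \leq \epsilon_n$ for each $i$. Thus (A2) holds for $k = n$, and stage $n+1$ is complete.

If the construction went on forever, $S_n$ would be unbounded by Lemma \ref{lem:robust}, contrary to (\ref{fml:bounded}). Hence $I_n = H$ for some $n$. By Lemma \ref{lem:robust}, and because $H$ has no tests, $I_0, \ldots, I_n$ is a run.
\end{proof}

For the converse, a finite subset of the real line is enough.

\begin{proposition} \label{prop:acceptance-2}
Assume that $M$ accepts, and let $\ell$ be any scale. Then there is a finite set $X \subseteq \Reals$ such that, for each metric space $W$ containing an isometric copy of $X$, a crisp evaluation in $W_\ell$ refutes $\Phi_M$.
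\end{proposition}

\begin{proof}
Let $I_0, \ldots, I_N$ be a run in which $H$ occurs exactly at the end. Choose $C$ such that $C(\frac32)^n \geq (1+4n)(\frac43)^n$ for all $n \leq N$. Put $S_n = C\delta(\frac32)^n$, where $\delta > 0$ is so small that $500 S_N < 1$. Let
\[ u^n_0 = \delta(\tfrac43)^n, \qquad u^n_i = m^n_i u^n_0 \quad (1 \leq i \leq 4), \qquad u^n_5 = S_n - \sum_{i=0}^4 u^n_i. \]
These numbers lie in $[0,S_n]$, and $u^{n+1} = F^{I_n}(u^n)$ for $n < N$.

The set $X$ consists of the points $x_n = 40 S_n$ and $x_n + u^n_i$, which we call the points of index $n$. For each $n \leq N$, we make $\alpha_{I_n,n}$ true at $x_n$ and $\pi_{i,n}$ true at $x_n + u^n_i$. In all other cases the variables are false. By the choice of $\delta$, no truncation occurs in the calculations below.

The points of index $k$ lie in $[x_k, \frac{41}{40} x_k]$. Hence the distance from $x_n$ to a point of index $n$ or $n+1$ is at most $\frac{43}{80} x_n$. The distance to a point of index $\leq n-2$ or $\geq n+3$ is at least $\frac{49}{90} x_n$, which is larger. At $x_n$, with respect to $I_n$ and the phase $n$, we thus have $u_i = u^n_i$ and, if $n < N$,
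\[ h = x_{n+1} - x_n = 20 S_n, \qquad u'_i = h + u^{n+1}_i. \]
So (C1)--(C3) hold for $n < N$, and $\chi_{I_n,n}$ has cost $0$ at $x_n$ for all $n \leq N$.

By Lemma \ref{lem:cost}(iii), the conjunction of boxed formulas in $\gamma$ has at $x_0$ the cost $\max_n \, (40 S_n - (x_n - x_0)) = 40 S_0$. As $u^0_1 = \ldots = u^0_4 = 0$, it follows that $\|\gamma\|_{x_0} = 0$. In the same way, $B = \|\beta\|_{x_0} = 80 S_0 + 40 S_N$. At $x_0$, the antecedent of $\Phi_M$ therefore has the cost $4B$, and the consequent has the larger cost $4B + \delta < 1$. Hence $v(\Phi_M,x_0) < 1$.
\end{proof}

\section{A formula for recurrence}
\label{sec:recurrence}

A product component leaves room for infinite runs. To make $H$ recur, we let $u_5$ be a deadline that the growing unit $u_0$ must not exceed, and we allow it to be renewed only at $H$. The new deadline may be arbitrarily large, so the next world may have to be arbitrarily far away. We will therefore locate it by means of $\Box$ instead of $\Diamond$.

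The symbols $u_i$, $F_5$, $\rho$, $\chi$, $\gamma$ are defined anew in this section. We use variables $\alpha_I$, $\pi_0, \ldots, \pi_6$, and $\omega$, and we put
\[ \tau = \Diamond\omega \to (\Diamond\omega)^2, \qquad \rho = \Diamond\pi_0 \odot \ldots \odot \Diamond\pi_5, \qquad \nu_I = \bigvee_{J \in \suc(I)} \alpha_J. \]
The formula $\tau$ measures the distance travelled. Its form is chosen with Lemma \ref{lem:scale}(iii) in mind, to prevent truncation when $L = 1$. Given $I$, we consider at any world the quantities $u_i = \|\Diamond\pi_i\|$, $\;t = \|\tau\|$, and
\[ g = \|\Box(\nu_I \odot \rho^3 \to \tau)\|, \qquad g_i = \|\Box(\nu_I \odot (\Diamond\pi_i)^{36} \to \tau)\| \quad (0 \leq i \leq 5). \]
Let $F^I_5(u) = u_5$ for $I \neq H$, and $F^H_5(u) = u_6$. For every $I$, let $\chi_I$ be the conjunction of the codes of the following inequalities, all of which have integer coefficients:
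\begin{itemize}
\Item{D1} $g \leq t$, and $g_i + 36 F^I_i(u) \leq t$ for $0 \leq i \leq 5$;
\Item{D2} $t \leq g + \sum_{i=0}^5 3F^I_i(u)$;
\Item{D3} $u_0 \leq u_5$, and $u_i + c u_0 \leq u_{i'}$ for each test $(i,c,i')$ of $I$.
\end{itemize}
Finally, let
\begin{align*}
\gamma \;&=\; \alpha_{I_*} \;\land\; \bigwedge_{i=1}^4 \Diamond\pi_i \;\land\; \Bigl( \tau \to \bigwedge_I \Box\bigl(\alpha_I \to \tau \odot \chi_I^K\bigr) \Bigr), \\
\Psi_M \;&=\; \tau \odot \rho \odot \gamma^K \to \tau \odot \rho \odot \Diamond\pi_0.
\end{align*}

\begin{proposition} \label{prop:recurrence-1}
If $\Psi_M$ is refuted by any evaluation in any quasisimilarity space, then $M$ is recurrent and the space is infinite.
\end{proposition}

\begin{proof}
Let $v(\Psi_M,x_0) < 1$, choose a scale according to Lemma \ref{lem:select}, and put $\delta = \|\Diamond\pi_0\|_{x_0}$. Then $\delta > 0$, $\;\|\tau \odot \rho\|_{x_0} < L$, and $\|\gamma\|_{x_0} \leq \delta/K$.

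We again choose worlds $x_n$ and instructions $I_n$, starting with $I_0 = I_*$. Let $u^n_i$ and $t_n$ be the values of $u_i$ and $t$ at $x_n$, and put
\[ T_n \;=\; t_0 + \delta/K + q(x_0,x_n) + \|\alpha_{I_n}\|_{x_n}. \]
Lemma \ref{lem:cost}(ii) gives
\begin{equation} \label{fml:budget-2}
\bigl(t_n + K\|\chi_{I_n}\|_{x_n}\bigr) \wedge L \;\leq\; T_n.
\end{equation}
We will ensure that we have an approximate run, that (A2) holds for $i = 5$ as well, and that
\begin{equation} \label{fml:invariant-2}
T_n \;\leq\; t_n + \epsilon_n \;<\; L.
\end{equation}
For $n = 0$, this follows from $\|\gamma\|_{x_0} \leq \delta/K$ and $t_0 + u^0_0 + \ldots + u^0_5 < L$.

Assume that we have reached stage $n$. Put $e = \epsilon_n/K$, $\;F_i = F^{I_n}_i(u^n)$, and $\nu = \nu_{I_n}$; all sums below range over $0 \leq i \leq 5$. By (\ref{fml:budget-2}) and (\ref{fml:invariant-2}), $\chi_{I_n}$ has a cost of at most $e$ at $x_n$. As $t_n + e < L$, Lemma \ref{lem:code} shows that (D1) and (D2) hold at $x_n$ up to $e$. In particular,
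\[ 48 u^n_i \;\leq\; 36 F_i \;\leq\; t_n + e \qquad (0 \leq i \leq 4). \]
So the left sides of (D3) are less than $L$, and (D3) holds up to $e$ too. This gives (A3) for $k = n$. From $\epsilon_n \leq u^n_0$ we also obtain $\epsilon_n \leq t_n/47$. Hence
\[ L \;>\; g \;\geq\; t_n - 3\sum_i F_i - e \;\geq\; (t_n - 3e)/2 \;>\; e. \]
By Lemma \ref{lem:cost}(iii), there is a world $x_{n+1}$ such that
\begin{equation} \label{fml:witness}
g \;\geq\; t_{n+1} \monus \bigl( q(x_n,x_{n+1}) + \|\nu \odot \rho^3\|_{x_{n+1}} \bigr) \;>\; g - e \;>\; 0.
\end{equation}
All quantities in (\ref{fml:witness}) are thus finite. The cost of $\nu \odot \rho^3$ at $x_{n+1}$ is less than $L$ and hence equals $\|\nu\|_{x_{n+1}} + 3\sum_i u^{n+1}_i$. Furthermore, $v(\tau,x_{n+1}) \geq a$, so that $t_{n+1} \leq L/2$ by Lemma \ref{lem:scale}(iii).

Choose $I_{n+1} \in \suc(I_n)$ such that $\alpha_{I_{n+1}}$ has at $x_{n+1}$ the same cost as $\nu$, and put
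\[ D = t_n + q(x_n,x_{n+1}) + \|\nu\|_{x_{n+1}} - t_{n+1}, \qquad z_i = u^{n+1}_i - F_i. \]
Then (\ref{fml:witness}) says that $t_n - D - 3\sum_i u^{n+1}_i > g - e$, and Lemma \ref{lem:cost}(ii) says that $t_n - D - 36 u^{n+1}_i \leq g_i$. By (D2) and (D1), respectively, we conclude
\begin{equation} \label{fml:squeeze}
D + 3\sum_i z_i \;\leq\; 2e, \qquad\quad D + 36 z_i \;\geq\; -e \quad (0 \leq i \leq 5).
\end{equation}
Adding the last six inequalities and dividing by $12$, we get $D/2 + 3\sum_i z_i \geq -e/2$. Hence $D \leq 5e$, and so $z_i \geq -e/6$. By the triangle inequality,
\[ T_{n+1} \;\leq\; T_n + q(x_n,x_{n+1}) + \|\nu\|_{x_{n+1}} \;\leq\; t_{n+1} + \epsilon_n + D \;\leq\; t_{n+1} + \epsilon_{n+1}. \]
The last number is finite, and if $L = 1$ it is at most $\frac12 + \frac{10}{9} \cdot \frac{1}{47} < 1$. This proves (\ref{fml:invariant-2}) for $n+1$. By (\ref{fml:budget-2}) we have $t_{n+1} \leq T_{n+1}$, so the same chain shows $D \geq -\epsilon_n$. Now (\ref{fml:squeeze}) yields $3z_i \leq 2e + \epsilon_n + \frac52 e$. Thus $|z_i| \leq \epsilon_n$ for $0 \leq i \leq 5$, and stage $n+1$ is complete.

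By Lemma \ref{lem:robust}, $I_0, I_1, \ldots$ is an infinite run and $u^n_0 \geq 0.94 \, \delta \, (\frac43)^n$. In particular, there are infinitely many worlds. If $H$ occurred only finitely often, we would eventually have $u^{n+1}_5 \leq u^n_5 + \epsilon_n$. Then $u^n_0 \leq u^n_5 + \epsilon_n = O((\frac{10}{9})^n)$ by (D3), a contradiction.
\end{proof}

\begin{proposition} \label{prop:recurrence-2}
Assume that $M$ is recurrent. Let $\ell$ be a scale with $L = \infty$, and let the metric space $W$ contain an isometric copy of $\Reals$. Then a crisp evaluation in $W_\ell$ refutes $\Psi_M$.
\end{proposition}

\begin{proof}
Let $I_0, I_1, \ldots$ be a run containing $H$ infinitely often, and let $\bar n$ be the least $k \geq n$ such that $I_k = H$. Put
\[ u^n_0 = (\tfrac43)^n, \qquad u^n_i = m^n_i u^n_0 \quad (1 \leq i \leq 4), \qquad u^n_5 = (\tfrac43)^{\bar n}, \qquad u^n_6 = u^{n+1}_5. \]
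For $i \leq 5$ we have $u^{n+1}_i = F^{I_n}_i(u^n) \geq u^n_i$. Let $S_n = u^n_0 + \ldots + u^n_5$, and define $x_{-1} = 0$ and $x_n = x_{n-1} + 36 S_{n+1}$. We make $\omega$ true at $0$, and for $n \geq 0$ we make $\alpha_{I_n}$ true at $x_n$ and $\pi_i$ true at $x_n + u^n_i$. In all other cases the variables are false.

We have $u^n_i \leq S_{n+1}$ for all $i \leq 6$, and all other $\pi_i$-worlds have a distance of at least $35 S_{n+1}$ from $x_n$. So $u_i = u^n_i$ at $x_n$. Moreover, $t = 2x_n - x_n = x_n$ there.

Let $\phi$ be $\rho^3$ or one of the formulas $(\Diamond\pi_i)^{36}$, $i \leq 5$, and let $f_k$ be its cost at $x_k$. The sequence $(f_k)$ is non-decreasing, and $f_k \leq 36 S_k$. By Lemma \ref{lem:cost}(iii),
\[ \|\Box(\nu_{I_n} \odot \phi \to \tau)\|_{x_n} \;=\; \sup \, \bigl\{ x_k \monus (|x_k - x_n| + f_k) \colon I_k \in \suc(I_n) \bigr\}. \]
The index $k = n+1$ contributes $x_n - f_{n+1}$, which is at least $x_{n-1}$. A larger index contributes $x_n \monus f_k$, which is not greater. An index $k < n$ contributes at most $x_{n-1}$, and $k = n$ does not occur. The supremum is therefore $x_n - f_{n+1}$.

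It follows that (D1)--(D3) hold at $x_n$, so $\chi_{I_n}$ has cost $0$ there. The conjunction of boxed formulas in $\gamma$ then has at $x_0$ the cost $\sup_n \, (x_n - (x_n - x_0)) = x_0$, whence $\|\gamma\|_{x_0} = 0$. At $x_0$, the antecedent of $\Psi_M$ has the cost $x_0 + S_0$ and the consequent has the cost $x_0 + S_0 + 1$. Hence $v(\Psi_M,x_0) < 1$.
\end{proof}

\section{A non-axiomatisability theorem for $\LS_\odot$}
\label{sec:main}

Propositions \ref{prop:acceptance-1} and \ref{prop:recurrence-1} apply to all quasisimilarity spaces, whereas their converses need only the real line. We thus obtain lower bounds for every class in between.

\begin{theorem} \label{thm:lower}
Let $\mathcal K$ be a class of quasisimilarity spaces, possibly based on different continuous t-norms, and let $\ell$ be a scale of some continuous t-norm.
\begin{enumerate}
\Item{i} Assume that each finite subset of $\Reals$ embeds isometrically into a metric space $W$ such that $W_\ell \in \mathcal K$. Then $\Log \mathcal K$ and $\Log^c \mathcal K$ are $\Pi^0_1$-hard, even when restricted to formulas of modal depth two.
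\Item{ii} Assume that $L = \infty$ and that $\Reals$ embeds isometrically into a metric space $W$ such that $W_\ell \in \mathcal K$. Then $\Log \mathcal K$ and $\Log^c \mathcal K$ are $\Pi^1_1$-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
The formulas $\Phi_M$ and $\Psi_M$ are computable from $M$. In case (i), by Propositions \ref{prop:acceptance-1} and \ref{prop:acceptance-2}, either logic contains $\Phi_M$ if and only if $M$ does not accept. In case (ii), by Propositions \ref{prop:recurrence-1} and \ref{prop:recurrence-2}, either logic contains $\Psi_M$ if and only if $M$ is not recurrent. Now apply Theorem \ref{thm:machines}.
\end{proof}

For instance, $\mathcal K$ may consist of the single space $(\Reals^n)_\ell$, for any $n \geq 1$ and any norm. It may also consist of all similarity spaces based on all continuous t-norms.

We turn to upper bounds. For the \Luk{} t-norm, $\Box$ is definable as $\lnot\Diamond\lnot$, where $\lnot\phi$ is $\phi \to \bot$, and models can be approximated by finite ones.

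\begin{lemma} \label{lem:finite}
Let $\odot$ be the \Luk{} t-norm, let $\phi$ be a formula of length $n$ without $\Box$, and let $k \geq 1$. For each evaluation $v$ in a quasisimilarity space $(W,s)$ and each $x_0 \in W$, there is an evaluation $v'$ in a quasisimilarity space with at most $k^n$ worlds, among them $x_0$, such that
\[ |v'(\phi,x_0) - v(\phi,x_0)| \;\leq\; 2n/k. \]
Symmetry and crispness can be preserved.
\end{lemma}

\begin{proof}
With $q = 1 - s$ we have $v(\Diamond\psi,x) = \sup_y \, (v(\psi,y) - q(x,y))$. Let $q'(x,y)$ be the maximum of $0$ and the differences $v(\Diamond\psi,y) - v(\Diamond\psi,x)$, where $\Diamond\psi$ ranges over the subformulas of $\phi$ of this form. In the symmetric case, use the absolute values of the differences. Then $q'$ satisfies the triangle inequality, and $q' \leq q$ by Lemma \ref{lem:cost}(i).

Divide $[0,1]$ into $k$ intervals of length $1/k$. Call two worlds equivalent if, for each subformula of $\phi$, their values lie in the same interval. Let $W'$ be a set of representatives that contains $x_0$. We equip $W'$ with $1 - q'$, and we let $v'$ agree with $v$ on the variables.

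We show by induction that, for a subformula of length $m$, the values under $v'$ and $v$ differ on $W'$ by at most $2m/k$. At binary connectives, the errors at most add up. Let $c$ bound the error for $\psi$, and let $x \in W'$. For $y \in W'$ we have
\[ v'(\psi,y) - q'(x,y) \;\leq\; v(\Diamond\psi,y) + c - q'(x,y) \;\leq\; v(\Diamond\psi,x) + c. \]
For $y \in W$ with representative $y'$ we have $q'(y,y') \leq 1/k$, and hence
\[ v'(\psi,y') - q'(x,y') \;\geq\; v(\psi,y) - q(x,y) - c - 2/k. \]
So the error for $\Diamond\psi$ is at most $c + 2/k$.
\end{proof}

By the {\it degree of validity} of a formula in a class of models, we mean the infimum of its values.

\begin{proposition} \label{prop:approximation}
For the \Luk{} t-norm, the degree of validity of a formula in all similarity spaces is the same as in the finite ones, and it can be computed up to any given rational error. The same holds for quasisimilarity spaces, and in both cases for crisp evaluations.
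\end{proposition}

\begin{proof}
For a fixed number of worlds, the possible values of $\phi$ form a set that is effectively definable in the ordered additive group of the reals with the constant $1$. By quantifier elimination, its infimum is a computable rational number. By Lemma \ref{lem:finite}, the infimum over models with at most $k^n$ worlds exceeds the degree of validity by at most $2n/k$.
\end{proof}

We can now state our main result. As usual, a logic is recursively axiomatisable if it is the set of theorems of a calculus with finite, effectively recognisable proofs. Equivalently, it is recursively enumerable.

\begin{theorem} \label{thm:main}
Let $\odot$ be a continuous t-norm.
\begin{enumerate}
\Item{i} $\LS_\odot$ is recursively axiomatisable if and only if $\odot$ is the minimum.
\Item{ii} If $\odot$ is the \Luk{} t-norm, $\LS_\odot$ has the finite model property and is $\Pi^0_1$-complete.
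\Item{iii} If $\odot$ has a product component, $\LS_\odot$ lacks the finite model property and is $\Pi^1_1$-hard. For the product t-norm, it is $\Pi^1_1$-complete.
\end{enumerate}
The same holds for $\LS^q_\odot$, and for both logics when only crisp evaluations are admitted.
\end{theorem}

\begin{proof}
(i) If $\odot$ is not the minimum, it has a scale, and Theorem \ref{thm:lower}(i) applies. A $\Pi^0_1$-hard set is not recursively enumerable. For the minimum, $\LS_\odot$ and $\LS^q_\odot$ are the bi-modal G\"odel analogues of S5 and S4, which are axiomatised in \cite{CaRo}. In this case, a formula is valid under crisp evaluations exactly if it becomes valid when each variable $\pi$ is replaced by $\lnot\lnot\pi$.

(ii) By Proposition \ref{prop:approximation}, a refutable formula has a finite countermodel, and the formulas whose degree of validity is less than $1$ can be enumerated. Hardness holds by Theorem \ref{thm:lower}(i).

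(iii) Hardness holds by Theorem \ref{thm:lower}(ii). If $M$ is recurrent, $\Psi_M$ is refutable, but by Proposition \ref{prop:recurrence-1} not in a finite space.

Let now $\odot$ be the product, and let $\phi$ be refuted at $x_0$. For each world, each modal subformula of $\phi$, and each $k \geq 1$, choose a world that realises the relevant supremum or infimum up to $1/k$. The closure of $\{x_0\}$ under these choices is countable. By induction, the subformulas of $\phi$ keep their values in this subspace. So $\phi$ is refutable if and only if there are countable families of reals $s(x,y)$ and $v(\psi,x)$ that satisfy the conditions of Section \ref{sec:LS} for the subformulas $\psi$ of $\phi$, as well as $v(\phi,x_0) < 1$. These conditions, and also symmetry and crispness, are arithmetical in the given reals. Hence refutability is $\Sigma^1_1$.
\end{proof}

The modal depth in Theorem \ref{thm:lower}(i) cannot in general be lowered. If $\phi$ has depth one, its value at $x_0$ is approximated arbitrarily well in subspaces consisting of $x_0$ and one further world for each modal subformula. For the \Luk{} t-norm, the degree of validity can then be computed exactly, as in the proof of Proposition \ref{prop:approximation}. The same argument works at any depth if $s$ is a two-valued equivalence relation, because modal formulas are then constant on each class.

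We finally return to the setting of \cite{Vet1,Vet2}, in which Boolean formulas denote subsets of a metric space $(W,d)$ and no operators are nested. Write $d(\beta)$ for the distance of a world from the set denoted by $\beta$, with the value $\infty$ if this set is empty. A {\it linear rule} is an expression
\[ \alpha \;\colon\quad d(\beta_1) + \ldots + d(\beta_m) \;\leq\; d(\gamma_1) + \ldots + d(\gamma_n) + c, \]
where $\alpha$, $\beta_i$, $\gamma_j$ are Boolean formulas and $c \geq 0$ is rational. It is satisfied if the inequality holds at every $\alpha$-world. The graded implication $\alpha \implc{c} \beta$ is the case $m = 1$, $n = 0$.

\begin{corollary} \label{cor:rules}
Entailment of a graded implication from a finite set of linear rules is not recursively enumerable. This holds over all metric spaces, over the finite ones, and over $\Reals^n$ for each $n \geq 1$.
\end{corollary}

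\begin{proof}
We use the notation of Section \ref{sec:acceptance} with the product t-norm and $\ell = -\ln$, so that $u_i$, $u'_i$, and $h$ are distances from sets. Let $\omega$ and $\zeta$ be new variables. The theory ${\mathcal T}_M$ requires the following:
\begin{itemize}
\item at the $\alpha_{I,j}$-worlds, $S \leq 1$ and $40 S \leq d(\omega)$, as well as (C1)--(C3) if $I \neq H$;
\item at the $\zeta$-worlds, with respect to phase $0$, $\;d(\omega) \leq 40 S$ and $u_1 + \ldots + u_4 \leq 0$.
\end{itemize}
We claim that ${\mathcal T}_M$ entails $\zeta \land \alpha_{I_*,0} \implc{0} \pi_{0,0}$ if and only if $M$ does not accept.

If $M$ accepts, take the evaluation from Proposition \ref{prop:acceptance-2} in a space containing $X \cup \{0\}$. Making $\omega$ true exactly at $0$ and $\zeta$ true exactly at $x_0$, we obtain a countermodel.

Conversely, let the graded implication fail at a world $x_0$ of a model $W$ of ${\mathcal T}_M$, and consider the corresponding crisp evaluation in $W_\ell$. At each $\alpha_{I,j}$-world $x$, the formula $\chi_{I,j}$ has cost $0$, and $40 S \leq d(x_0,x) + 40 S_0$ by the triangle inequality for $d(\omega)$. By Lemma \ref{lem:cost}(iii), the cost of $\gamma$ at $x_0$ is $0$ and the cost of $\beta$ is at most $120$. The cost of $\Diamond\pi_{0,0}$ is positive. Hence $\Phi_M$ is refuted, and $M$ accepts by Proposition \ref{prop:acceptance-1}.
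\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Statements that compare a distance with a fixed tolerance admit simple complete calculi. We have seen that this ends once degrees of similarity may be combined and compared with each other. Among the continuous t-norms, only the minimum leads to an axiomatisable logic. In the language of fuzzy rough sets, the identities satisfied by the upper and lower approximations, together with the operations of the residuated lattice, cannot be enumerated for any other continuous t-norm. Adding truth constants or further connectives does not change this, since our formulas remain in the language.

The two main t-norms nevertheless behave very differently. In the \Luk{} case, the degree of validity can be computed to any precision, and only its exact comparison with $1$ is out of reach. Our result is thus compatible with completeness theorems in the style of Pavelka, which identify this degree with a supremum of provable lower bounds. In the product case, validity lies outside the arithmetical hierarchy.

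Several questions remain. We do not know the exact complexity of $\LS_\odot$ for ordinal sums that have no product component. Nor have we treated validity for the product t-norm in the language with $\Diamond$ alone, where $\Box$ is not available through negation. Finally, Corollary \ref{cor:rules} uses sums on both sides of a rule. Rules with a single distance on the left side generalise the proximity entailments of \cite{DPEGG} to several premises, and it would be useful to know whether they possess a complete calculus.

\end{document}
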